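\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=orange, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

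\title{On logarithmic stability with the optimal exponent\\ for an inverse problem for waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a $C^m$ potential in the wave equation depends on the source to solution map of an arbitrary open set with modulus of continuity $|\log\delta|^{-m}$, in the uniform norm and for every $m>0$. We also show that the exponent $m$ cannot be increased. The explicit modulus known before was doubly logarithmic.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $n\ge2$ and $T>0$, and let $q$ be a bounded real function of $x\in\R^n$. Given a source $f$, we write $u^f$ for the solution of
\begin{equation}\label{wave}
\begin{cases}
(\p_t^2-\Delta+q)u=f & \text{in } (0,T)\times\R^n,\\
u_{|t=0}=\p_tu_{|t=0}=0 & \text{in } \R^n.
\end{cases}
\end{equation}
Waves are produced and recorded in a nonempty open set $\omega\subset\R^n$. The data are given by the \emph{source to solution map}
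\[
\Lambda_q f=u^f_{|(0,T)\times\omega},\qquad f\in L^2((0,T)\times\omega).
\]
For two potentials $q_1,q_2$ we abbreviate $\Lambda_j=\Lambda_{q_j}$, and $\nrm{\Lambda_1-\Lambda_2}$ always means the operator norm on $L^2((0,T)\times\omega)$. The problem is to bound $q_1-q_2$ on a compact set $K$ in terms of this norm. The values of $q$ at distance more than $T/2$ from $\omega$ have no effect on $\Lambda_q$, so the natural threshold for $T$ is twice the number
\[
\mathcal L(K,\omega)=\sup_{x\in K}\dist(x,\omega).
\]

What is known about problems of this type depends on the geometry.
\begin{itemize}
\item If the measurements surround the unknown region, geometric optics leads to H\"older estimates, see for example \cite{Sun90,BF11}. A logarithmic estimate with observation on a part of the boundary is proved in \cite{BCY09}, for potentials that are known near the whole boundary.
\item Without a geometric condition, uniqueness follows from Belishev's Boundary Control method \cite{Bel87,KKL01} and Tataru's unique continuation theorem \cite{Tat95}. For the recovery of a Riemannian manifold, this route gives $\log\log$ stability \cite{BKL17,BILL20}.
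\end{itemize}

The work closest to ours is that of Filippas and Oksanen \cite{FO26}. They take $\omega$ with $C^1$ boundary and at positive distance from $K$, a time $T>2\mathcal L(K,\omega)$, and potentials bounded in $C^m$ with $m>n$. Their main theorem says that
\begin{equation}\label{FO}
\nrm{\Lambda_1-\Lambda_2}\le\Big(\frac{\ve}{\mathcal A(\ve^\ell)}\Big)^{\ell}
\quad\Longrightarrow\quad \nrm{q_1-q_2}_{L^2(K)}\le C\ve .
\end{equation}
Here $\ell=\ell(n)>1$, and $\mathcal A(\ve)$ is the cost of approximate control with precision $\ve$ on a full domain of influence. The logarithmic unique continuation estimate of Laurent and L\'eautaud \cite{LL19} does not bound $\mathcal A$, because it stops short of the boundary of that domain. Going up to the boundary costs a second logarithm in \cite{FO25}. The outcome, stated in \cite{FO26} for a half-space $\omega$, is the modulus $(\log|\log\delta|)^{-\alpha}$ for some $\alpha\in(0,1)$. We are not aware of a later improvement. For the time-optimal version of the method, Belishev \cite{Bel26} has recently proved a qualitative stability result and points out that the rate is an open question.

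In the opposite direction, Busch, Lassas, Oksanen and Salo \cite{BLOS25} proved that the stability is at best logarithmic when the potential is hidden in the shadow of an obstacle.

\subsection{Main results and applications}

For $m>0$ write $m=k+\alpha$ with $k$ an integer and $0<\alpha\le1$. We denote by $\cQ(m,M)$ the set of real functions whose norm in the H\"older space $C^{k,\alpha}(\R^n)$ is at most $M$, and by $\cQ(0,M)$ the set of real functions with $\nrm{q}_{L^\infty(\R^n)}\le M$. Our main result is the following.

\begin{thm}\label{thm main}
Let $\omega\subset\R^n$ be a nonempty open set, let $K$ be compact and let $T>2\mathcal L(K,\omega)$. Suppose that $q_1,q_2\in\cQ(m,M)$ and that $\nrm{\Lambda_1-\Lambda_2}\le\delta$, where $0<\delta\le1/2$.
\begin{itemize}
\item[(i)] If $m>0$, then
\[
\nrm{q_1-q_2}_{L^\infty(K)}\le C|\log\delta|^{-m}.
\]
\item[(ii)] If $m=0$, then for all $\varphi\in H^1(\R^n)$ supported in $K$,
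\[
\Big|\int(q_1-q_2)\varphi\,dx\Big|\le C|\log\delta|^{-1}\nrm{\varphi}_{H^1}.
\]
\end{itemize}
The constant $C$ depends only on $n,m,M,T,K,\omega$.
\end{thm}

Compared with \cite{FO26}, the modulus is explicit for every $\omega$ and has one logarithm instead of two, the error is measured in $L^\infty$, and the conditions on $\p\omega$ and on the size of $m$ are gone. Note that even the bound $\mathcal A(\ve)\le e^{C/\ve}$ in \eqref{FO} would only give the exponent $1/\ell<1$.

Part (i) will follow from an estimate that needs no margin in time.

\begin{thm}\label{thm ball}
Let $m>0$ and suppose that $\omega$ contains the ball $B(y,\rho)$. If $q_1,q_2\in\cQ(m,M)$ and $\nrm{\Lambda_1-\Lambda_2}\le\delta$ with $0<\delta\le1/2$, then
\[
|q_1(x)-q_2(x)|\le C|\log\delta|^{-m}\qquad\text{whenever } |x-y|\le\rho+T/2,
\]
where $C$ depends only on $n,m,M,T,\rho$.
\end{thm}

Suppose that $\omega$ is a union of balls of a fixed radius, for instance a half-space or a bounded $C^2$ domain. Theorem~\ref{thm ball} then gives a uniform estimate on $\{x:\dist(x,\omega)\le T/2\}$, the whole region that the data can see. For such sets Theorem~\ref{thm main}(i) holds also at the critical time $T=2\mathcal L(K,\omega)$.

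The last result shows that the exponent is the right one. No obstacle is needed.

\begin{thm}\label{thm sharp}
Let $m,M,T>0$. Suppose that some interior point of $K$ lies outside the closed convex hull of $\omega$. Then there is $c>0$ such that for every small $\delta>0$ one can find smooth $q_1,q_2\in\cQ(m,M)$ with
\[
\nrm{\Lambda_1-\Lambda_2}\le\delta,\qquad
\nrm{q_1-q_2}_{L^1(K)}\ge c\,\big(|\log\delta|\,\log|\log\delta|\big)^{-m}.
\]
\end{thm}

Thus Theorem~\ref{thm main}(i) is false with any exponent larger than $m$, even if $L^\infty(K)$ is replaced by $L^1(K)$. The exponent in (ii) is optimal as well, see Remark~\ref{rem zero}. The upper and lower bounds differ by the factor $(\log|\log\delta|)^m$, and we have not been able to close this gap.

\medskip

The proof of stability has two parts. Section~\ref{sec uc} proves a unique continuation estimate that reaches the tip of the light cone at exponential cost. We use a transformation operator of Gel'fand and Levitan \cite{GL51}, in the time variable, to add a large negative time dependent mass to the equation. If this mass grows fast enough in absolute value, an energy estimate along null directions holds uniformly in its size, and no Carleman estimate is required. Changing the equation by an integral transform in time is an idea of Robbiano \cite{Rob91}, who passed to an elliptic equation. Sideways energy estimates in the radial variable were used for inverse problems by Rakesh and Sacks \cite{RS10}, among others.

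Section~\ref{sec stab} starts like \cite{BKLS08,FO26}: the data determine the norms of waves, and we make such a norm small by a control. We apply this to a single thin spherical pulse whose tail has been cancelled. Its norm contains an integral of $q$ along rays, as in the one dimensional Gel'fand--Levitan theory and in the spirit of the amplitude formula of \cite{Bel97}. The error of the control enters \emph{squared}, which is what yields the full exponent $m$. Theorem~\ref{thm sharp} is proved in Section~\ref{sec sharp}.

\section{Unique continuation up to the light cone}\label{sec uc}

\subsection{Notation and classical facts}

In Sections~\ref{sec uc} and~\ref{sec stab} all functions are real. We fix $0<r_0\le T/4$, put $R_0=r_0+T/2$, and take $q\in\cQ(m,M)$ with $m\ge0$. Constants $C,c>0$ depend only on $n,m,M,T,r_0$ and may change from line to line. The integer $N$ is assumed larger than a constant of this kind. Norms and inner products without a subscript are those of $L^2$.

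The operator $\cH=-\Delta+q$ is self-adjoint with domain $H^2(\R^n)$, and $\cH\ge-M$. Let $S(t)=\sin(t\sqrt{\cH})/\sqrt{\cH}$. For $v\in L^2(\R^n)$, the function $z(t)=S(t)v$ is odd in $t$ and solves
\[
(\p_t^2+\cH)z=0,\qquad z(0)=0,\qquad \p_tz(0)=v.
\]
It satisfies the energy estimate
\begin{equation}\label{energy}
\nrm{z(t)}_{H^1}+\nrm{\p_tz(t)}\le C\nrm{v},\qquad |t|\le R_0+1,
\end{equation}
and, by finite speed of propagation, $z(t)$ vanishes at distance more than $|t|$ from the support of $v$. We call $v$ \emph{regular} if it is in the domain of every power of $\cH$. In that case $z\in C^\infty(\R;H^2(\R^n))$.

We need Jackson's theorem \cite[Section 5.3]{Tim63}: for every $q\in\cQ(m,M)$ and every integer $d\ge1$ there is a polynomial $P$ on $\R^n$ of degree at most $d$ such that
\begin{equation}\label{jackson}
|q-P|\le Cd^{-m}\quad\text{on } \{|x|\le R_0\}.
\end{equation}
For $m=0$ one takes $P=0$.

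Write $x=r\theta$ with $\theta$ in the unit sphere $\Sp$, and set $u^\flat(r,\theta)=r^{(n-1)/2}u(r\theta)$. The map $u\mapsto u^\flat$ is an isometry onto $L^2(dr\,d\theta)$, and
\[
(\cH u)^\flat=(-\p_r^2+r^{-2}L+\tilde q)u^\flat,\qquad
L=-\Delta_{\Sp}+\tfrac{(n-2)^2}{4},\qquad \tilde q=q-\tfrac1{4r^2}.
\]
On spherical harmonics of degree $l$, the operator $L$ is multiplication by $\nu_l=(l+\frac{n-2}2)^2$. Let $\cP_k$ be the span of the harmonics of degree at most $k$, and $\Pi_k$ the orthogonal projection onto it. The space $\cP_k$ consists of the restrictions to $\Sp$ of polynomials of degree at most $k$.

Fix a smooth $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,-2/3]$ and to $1$ on $[-1/3,\infty)$, and let
\[
\chi(r)=\chi_0(N(r-r_0)).
\]
For $r_0\le R\le R_0$ we observe $z$ on the sets
\begin{align*}
\cO_R&=\{(t,x):\ r_0-\tfrac1N<|x|<r_0,\ \ 0<t<R-|x|\},\\
\cO'_R&=\{(t,x):\ r_0-\tfrac2{3N}<|x|<r_0-\tfrac1{3N},\ \ 0<t<R-|x|\},
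\end{align*}
and we put
\[
\cN_R(z)=\sum_{k=0}^1\Big(\nrm{\p_t^kz}_{L^2(\cO'_R)}+\nrm{\p_t^k\nabla z}_{L^2(\cO'_R)}\Big).
\]

\subsection{Adding a large mass}

For $\lambda\ge1$ define
\[
V(t)=\lambda^2e^{2At},\qquad A=5/r_0 .
\]
The next lemma is the classical construction of a transformation operator. We give the proof because we need the bound $e^{C\lambda}$.

\begin{lem}\label{lem transm}
There is a smooth kernel $\cK(t,s)$, $0\le s\le t\le R_0$, with $|\cK|+|\p_t\cK|\le e^{C\lambda}$ and the following property. If $v$ is regular and $z=S(t)v$, then
\[
Z(t)=z(t)+\int_0^t\cK(t,s)z(s)\,ds
\]
satisfies $(\p_t^2+\cH-V(t))Z=0$, $Z(0)=0$ and $\p_tZ(0)=v$.
\end{lem}

\begin{proof}
Consider on $[0,R_0]^2$ the Volterra equation
\[
\kappa(\alpha,\beta)=\frac12\int_\beta^\alpha V(s)\,ds+\int_0^\alpha\!\!\int_0^\beta V(\alpha'+\beta')\kappa(\alpha',\beta')\,d\beta'd\alpha'.
\]
The $j$-th term of its Neumann series is bounded by $C\lambda^2(C\lambda^2\alpha\beta)^j/(j!)^2$. Since $\sum_j x^{2j}/(j!)^2\le e^{2x}$ for $x\geq0$, there is a unique continuous solution, and $|\kappa|\le e^{C\lambda}$. The equation shows that $\kappa$ is smooth and that its first derivatives obey a bound of the same form. By uniqueness, $\kappa(\beta,\alpha)=-\kappa(\alpha,\beta)$. Hence $\cK(t,s)=\kappa(\frac{t+s}2,\frac{t-s}2)$ satisfies
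\[
(\p_t^2-\p_s^2)\cK=V(t)\cK,\qquad \cK(t,0)=0,\qquad \cK(t,t)=\frac12\int_0^tV(s)\,ds.
\]
We use $\cH z=-\p_t^2z$ and integrate by parts twice in $s$. The terms at $s=0$ vanish because $\cK(t,0)=0$ and $z(0)=0$, and we find
\[
(\p_t^2+\cH)Z=2\Big(\frac{d}{dt}\cK(t,t)\Big)z(t)+\int_0^t(\p_t^2-\p_s^2)\cK(t,s)\,z(s)\,ds=V(t)Z .
\]
The initial conditions are immediate.
\end{proof}

\subsection{Energy estimates for one spherical harmonic}

Let $r_0\le R\le R_0$ and consider the triangle
\[
D=\{(t,r):\ r_0/2<r<R,\ \ 0<t<R-r\}.
\]
Its side $\Gamma=\{t=R-r\}$ is characteristic, and integrals over $\Gamma$ are taken with respect to $dr$. Put $X=\p_t-\p_r$ and $Y=\p_t+\p_r$, so that $X$ is tangent to $\Gamma$. If $h\in W^{1,1}(D)$ vanishes near $r=r_0/2$, then
\begin{equation}\label{div}
\int_DXh=-\int_{t=0}h\,dr,\qquad \int_DYh=2\int_\Gamma h\,dr-\int_{t=0}h\,dr .
\end{equation}
For functions on $D$ or on $D\times\Sp$ we use the norm
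\[
\nrm{U}_\lambda^2=\nrm{\p_tU}^2+\lambda^2\nrm{U}^2 .
\]

\begin{lem}\label{lem modes}
Let $\nu\ge0$ and $\mu(t,r)=\nu r^{-2}-V(t)$. Suppose that $U,\p_tU\in H^2(D)$, that $U$ vanishes near $r=r_0/2$, and that $U=\p_t^2U=0$ on $\{t=0\}$. Set $F=(\p_t^2-\p_r^2+\mu)U$. Then, with $C$ independent of $\nu$ and $\lambda$,
\begin{equation}\label{all modes}
\nrm{U}_\lambda^2\le C\Big(\int_{t=0}|\p_tU|^2dr+\nrm{F}^2\Big).
\end{equation}
If moreover $\nu\le\lambda^2r_0^2/8$, then
\begin{equation}\label{low modes}
\nrm{U}_\lambda\le C\nrm{F},\qquad |\p_tU(0,R)|\le C\lambda^{-1/2}\nrm{F}_\lambda .
\end{equation}
\end{lem}

\begin{proof}
The function $V$ was chosen so that
\begin{equation}\label{monotone}
-X(e^{-At}\mu)=\nu e^{-At}r^{-2}\Big(A-\frac2r\Big)+A\lambda^2e^{At}\ge c(\nu+\lambda^2)\quad\text{in } D.
\end{equation}
Since $F=XYU+\mu U$, we have
\[
2e^{-At}F\,XU=Y\big(e^{-At}(XU)^2\big)+Ae^{-At}(XU)^2+X\big(e^{-At}\mu U^2\big)-X(e^{-At}\mu)U^2 .
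\]
We integrate with the help of \eqref{div}. The term on $\Gamma$ is nonnegative, the third term integrates to zero, and $XU=\p_tU$ on $\{t=0\}$. By \eqref{monotone} and the Cauchy--Schwarz inequality,
\begin{equation}\label{first mult}
\nrm{XU}^2+(\nu+\lambda^2)\nrm{U}^2\le C\Big(\int_{t=0}|\p_tU|^2dr+\nrm{F}^2\Big).
\end{equation}
Next let $g=e^{-At}\mu/(\nu+\lambda^2)$. Then $|g|\le C$, $-Xg\ge c$, $g\mu\ge0$ and $|Y(g\mu)|\le C(\nu+\lambda^2)$. We integrate the identity
\[
2gF\,YU=X\big(g(YU)^2\big)-(Xg)(YU)^2+Y(g\mu U^2)-Y(g\mu)U^2 .
\]
The term on $\Gamma$ is again nonnegative, and the last term is controlled by \eqref{first mult}. So $\nrm{YU}^2$ is also bounded by the right hand side of \eqref{first mult}. As $2\p_t=X+Y$, this proves \eqref{all modes}.

Suppose now that $\nu\le\lambda^2r_0^2/8$. Then $-\mu\ge\lambda^2/2$ and $|\p_r\mu|\le C\lambda^2$ in $D$, and we can use $r$ as the evolution variable. Let $u\in H^2(D)$ vanish near $r=r_0/2$ and satisfy $\p_tu\,\p_ru=0$ on $\{t=0\}$. With
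\[
F_u=(\p_t^2-\p_r^2+\mu)u,\qquad E=(\p_tu)^2+(\p_ru)^2-\mu u^2,
\]
one has
\[
\p_rE-2\p_t(\p_tu\,\p_ru)=-(\p_r\mu)u^2-2F_u\p_ru .
\]
Multiply by $e^{-Br}$ and integrate over $D$. The only boundary term is the integral over $\Gamma$ of $e^{-Br}((Xu)^2-\mu u^2)$. If $B$ is a large enough constant, the term $B\int_De^{-Br}E$ absorbs the terms in $u$ on the right, and we get
\begin{equation}\label{sideways}
\int_\Gamma\big((Xu)^2+\lambda^2u^2\big)dr+\nrm{u}_\lambda^2\le C\nrm{F_u}^2 .
\end{equation}
The choice $u=U$ gives the first estimate in \eqref{low modes}. The choice $u=\p_tU$ is also allowed, since $\p_t^2U=0$ on $\{t=0\}$. In that case $F_u=\p_tF+V'U$, so the first estimate gives $\nrm{F_u}\le C\nrm{F}_\lambda$. Finally, by \eqref{sideways},
\[
u(0,R)^2=-2\int_\Gamma u\,Xu\,dr\le C\lambda^{-1}\nrm{F}_\lambda^2 . \qedhere
\]
\end{proof}

\subsection{From energy estimates to the tip of the cone}

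We now bound the low harmonics of $v$ on the sphere $|x|=R$. By finite speed of propagation, this is the largest sphere that can influence $z$ on $\cO_R$.

\begin{prop}\label{prop trace}
Let $r_0\le R\le R_0$, let $v$ be regular and $z=S(t)v$. Then
\[
\nrm{\Pi_Nv^\flat(R,\cdot)}_{L^2(\Sp)}\le CN^{-m-1/2}\nrm{v}+e^{CN}\cN_R(z).
\]
\end{prop}

\begin{proof}
Let $J=\lceil m\rceil+1$ and $\lambda=C_0N$, where the constant $C_0\ge1$ is so large that $\nu_l\le\lambda^2r_0^2/8$ for all $l\le JN$. Take $Z$ from Lemma~\ref{lem transm} and set $U=\chi Z^\flat$. On $D\times\Sp$,
\[
(\p_t^2-\p_r^2+r^{-2}L-V)U=F:=-\tilde qU-G,\qquad G=(2\chi'\p_r+\chi'')Z^\flat .
\]
The kernel $\cK$ acts only in time, and the sections of $\cO'_R$ at fixed $x$ are intervals starting at $t=0$. Therefore
\begin{equation}\label{G}
\nrm{G}_\lambda\le e^{CN}\cN_R(z).
\end{equation}
We have $Z(0)=0$, and the equation gives $\p_t^2Z(0)=0$. Hence Lemma~\ref{lem modes} applies to each coefficient of $U$ in an orthonormal basis of spherical harmonics. Summing \eqref{all modes} over the basis gives $\nrm{U}_\lambda\le C(\nrm{v}+\nrm{U}+\nrm{G})$. For large $N$ the term $\nrm U$ is absorbed, and so
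\begin{equation}\label{U}
\nrm{U}_\lambda\le C(\nrm{v}+\nrm{G}).
\end{equation}

Let $P$ be as in \eqref{jackson} with $d=N$. For fixed $r$, multiplication by $P(r\theta)$ is symmetric and maps $\cP_{jN}$ into $\cP_{(j+1)N}$. It follows that
\[
\Pi_{jN}(\tilde qU)=\Pi_{jN}\Big(\big(P-\tfrac1{4r^2}\big)\Pi_{(j+1)N}U\Big)+\Pi_{jN}\big((q-P)U\big).
\]
Put $a_j=\nrm{\Pi_{jN}F}_\lambda$. Since $q$ and $P$ do not depend on $t$,
\[
a_j\le C\nrm{\Pi_{(j+1)N}U}_\lambda+CN^{-m}\nrm{U}_\lambda+\nrm{G}_\lambda .
\]
For $j\le J-1$, the first estimate in \eqref{low modes} gives
\[
\nrm{\Pi_{(j+1)N}U}_\lambda\le C\nrm{\Pi_{(j+1)N}F}\le CN^{-1}a_{j+1}.
\]
Also $a_J\le C\nrm{U}_\lambda+\nrm{G}_\lambda$. Iterating $J-1\ge m$ times, we arrive at
\[
a_1\le CN^{-m}\nrm{U}_\lambda+C\nrm{G}_\lambda .
\]
Finally $\p_tU(0,R,\cdot)=v^\flat(R,\cdot)$, so the second estimate in \eqref{low modes} gives $\nrm{\Pi_Nv^\flat(R,\cdot)}\le CN^{-1/2}a_1$. We conclude by \eqref{G} and \eqref{U}.
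\end{proof}

For the inverse problem we need a version in which the observation is measured in $L^2$. Let $\psi\in\cP_N$ with $\nrm{\psi}=1$, and define
\begin{equation}\label{Theta}
\Theta(r)=\chi(r)\big(r^{-2}L+\tilde q\big)\psi,\qquad
I_R(z)=\int_0^R\big(\Theta(r),z^\flat(R-r,r)\big)_{L^2(\Sp)}\,dr .
\end{equation}
Note that $\nrm{\Theta(r)}_{L^2(\Sp)}\le CN^2$. For $z=S(t)v$ with $v\in L^2$, estimate \eqref{energy} gives
\begin{equation}\label{holder}
\nrm{z^\flat(t,r)-z^\flat(t',r)}_{L^2(\Sp)}\le|t-t'|^{1/2}h(r),\qquad |t|,|t'|\le R_0+1,
\end{equation}
for almost every $r$, where $\nrm{h}_{L^2(dr)}\le C\nrm v$. In particular $I_R(z)$ is well defined.

\begin{prop}\label{prop char}
Let $3r_0/2\le R\le R_0$, $v\in L^2(\R^n)$ and $z=S(t)v$. Then
\[
|I_R(z)|\le CN^{-m-1/2}\nrm{v}+e^{CN}\nrm{z}_{L^2(\cO_R)} .
\]
\end{prop}

\begin{proof}
Suppose first that $v$ is regular, and allow any $R\in[r_0,R_0]$. Let
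\[
u=\chi\,(z^\flat,\psi)_{L^2(\Sp)},\qquad g=(2\chi'\p_r+\chi'')(z^\flat,\psi)_{L^2(\Sp)}.
\]
The equation for $z$ gives $-XYu=(\Theta,z^\flat)_{L^2(\Sp)}+g$. Along $\Gamma$ we have $\frac{d}{dr}(Yu)(R-r,r)=-XYu$, and $Yu(0,R)=(v^\flat(R,\cdot),\psi)$. Hence
\[
I_R(z)=(v^\flat(R,\cdot),\psi)-\int_\Gamma g\,dr .
\]
As $g$ vanishes at $t=0$, the last integral is at most $\int_D|\p_tg|\le CN^2\cN_R(z)$ in absolute value. By Proposition~\ref{prop trace},
\begin{equation}\label{regular case}
|I_R(z)|\le CN^{-m-1/2}\nrm{v}+e^{CN}\cN_R(z).
\end{equation}

For general $v$ we mollify in time at the scale $\eta=N^{-2m-5}$. Let $\varphi\in C_0^\infty(-1,1)$ be even and nonnegative with integral one. Put $\varphi_\eta=\eta^{-1}\varphi(\cdot/\eta)$ and $z_\eta=\varphi_\eta*z$. Then $z_\eta=S(t)v_\eta$, where $v_\eta=\int\varphi_\eta(s)S'(s)v\,ds$ is regular and $\nrm{v_\eta}\le C\nrm{v}$. From \eqref{holder} and $z(0)=0$ we obtain
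\begin{equation}\label{moll error}
|I_R(z)-I_{R-2\eta}(z_\eta)|\le CN^2\eta^{1/2}\nrm{v}=CN^{-m-1/2}\nrm{v}.
\end{equation}
Since $z$ is odd in $t$, we also have
\[
\nrm{\p_t^kz_\eta}_{L^2(\cO_{R-\eta})}\le C\eta^{-k}\nrm{z}_{L^2(\cO_R)},\qquad 0\le k\le3 .
\]
At each time $t$, the slice of $\cO'_{R-2\eta}$ is at distance at least $\eta$ from the complement of the slice of $\cO_{R-\eta}$. Caccioppoli's inequality bounds $\nrm{\nabla y}$ on the first slice by $C(\eta^{-1}\nrm{y}+\eta\nrm{\Delta y})$ on the second. We apply it to $y=\p_t^kz_\eta(t)$ for $k=0,1$, which satisfies $\Delta y=qy+\p_t^{k+2}z_\eta(t)$. After integration in $t$ this gives
\[
\cN_{R-2\eta}(z_\eta)\le C\eta^{-2}\nrm{z}_{L^2(\cO_R)} .
\]
The claim follows from \eqref{moll error} and from \eqref{regular case} applied to $v_\eta$ and $R-2\eta$.
\end{proof}

\section{Proof of the stability estimates}\label{sec stab}

In this section $q_1,q_2\in\cQ(m,M)$ and $\nrm{\Lambda_1-\Lambda_2}\le\delta$. We place the origin so that $B(0,r_0)\subset\omega$. Objects attached to $q_j$ carry the index $j$.

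\subsection{Stable recovery of the norms}

For $f\in L^2((0,T/2)\times\R^n)$ let
\[
W_jf=\int_0^{T/2}S_j(t)f(t)\,dt .
\]
By Duhamel's formula, this is the solution of \eqref{wave} at time $T/2$ for the source $f(T/2-t)$. The following consequence of Blagoveshchenskii's identity \cite{Bla67} is the only place where the data are used. It is essentially \cite[Proposition 3.3]{FO26}, and we include a short proof.

\begin{lem}\label{lem blago}
For all $f\in L^2((0,T/2)\times\omega)$ one has
\[
\big|\,\nrm{W_1f}^2-\nrm{W_2f}^2\big|\le T\delta\nrm{f}^2 .
\]
\end{lem}

\begin{proof}
Let $\tilde f$ be the odd extension of $f$ to $(-T/2,T/2)$ and let $g(t)=\int_{-T/2}^t\tilde f$. Then $g$ is even and vanishes at $t=\pm T/2$, and $W_jf=-\frac12\int_{-T/2}^{T/2}S_j'(t)g(t)\,dt$. Using $2S_j'(t)S_j'(s)=S_j'(t+s)+S_j'(t-s)$, the evenness of $g$ and an integration by parts, we get
\[
\nrm{W_jf}^2=\frac14\iint\big(S_j'(t-s)g(s),g(t)\big)\,ds\,dt
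=\frac12\int_{-T/2}^{T/2}\Big(\int_{-T/2}^tS_j(t-s)\tilde f(s)\,ds,\ g(t)\Big)dt .
\]
After a translation of time by $T/2$, the last expression is $\frac12(\Lambda_j\tilde f,g)$. It remains to note that $\nrm{g}\le T\nrm{\tilde f}$ and $\nrm{\tilde f}^2=2\nrm f^2$.
\end{proof}

\subsection{From norms to integrals along rays}

Fix a radius $R$ with
\begin{equation}\label{range}
2r_0\le R\le R_0-1/N .
\end{equation}
Then $\cO_R\subset(0,T/2)\times\omega$. Fix also $\psi\in\cP_N$ with $\nrm\psi=1$, and let $\Theta_j$ be given by \eqref{Theta}. Choose a nonnegative $\phi\in C_0^\infty(0,1)$ with integral one, and put $\phi_\ve=\ve^{-1}\phi(\cdot/\ve)$ for $0<\ve\le r_0/4$. For $t\ge0$ we define a thin pulse $w$ by
\[
w^\flat(t,r,\theta)=\chi(r)\psi(\theta)\phi_\ve(R-t-r).
\]
It is supported in the layer
\[
\Sigma=\{(t,x):\ t\ge0,\ \ R-\ve\le t+|x|\le R\}
\]
and it vanishes for $t$ near $t_1:=R-r_0+1/N\le T/2$ and beyond. We have $(\p_t^2+\cH_j)w=f_0+F_j$, where
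\[
f_0^\flat=\psi\,\big(2\chi'(r)\phi_\ve'(R-t-r)-\chi''(r)\phi_\ve(R-t-r)\big),\qquad
F_j^\flat=\Theta_j(r)\,\phi_\ve(R-t-r).
\]
The source $f_0$ does not depend on $j$ and belongs to $L^2(\cO_R)$. Moreover, with $w_0=w(0)$,
\[
\nrm{f_0}\le CN^2\ve^{-3/2},\qquad \nrm{F_j}\le CN^2\ve^{-1/2},\qquad \nrm{w_0}\le C\ve^{-1/2}.
\]
Two integrations by parts in time give $W_j(f_0+F_j)=w_0$, that is,
\begin{equation}\label{pulse}
W_jf_0=w_0-W_jF_j .
\end{equation}
So $f_0$ produces the pulse $w_0$ followed by a tail. We first show that the tail can be almost cancelled, at a cost that does not depend on $\ve$. The passage from observation to control is the usual duality argument \cite{Rob95}.

\begin{lem}\label{lem control}
For $j\in\{1,2\}$ there is $f_j\in L^2(\cO_R)$ such that
\[
\nrm{W_j(F_j-f_j)}\le CN^{-m-1/2},\qquad \nrm{f_j}\le e^{CN},
\]
with $C$ independent of $\ve$, $R$ and $\psi$.
\end{lem}

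\begin{proof}
Let $v\in L^2(\R^n)$ and $z=S_j(t)v$. The substitution $s=R-t-r$ gives
\[
(W_jF_j,v)=\int_0^\ve\phi_\ve(s)\,I_{R-s}(z)\,ds .
\]
Since $\cO_{R-s}\subset\cO_R$, Proposition~\ref{prop char} yields
\[
(W_jF_j,v)\le\alpha\nrm{v}+\beta\nrm{z}_{L^2(\cO_R)},\qquad \alpha=CN^{-m-1/2},\quad\beta=e^{CN}.
\]
The right hand side is the maximum of $(\,\cdot\,,v)$ over the convex and weakly compact set
\[
\{g+W_jf:\ \nrm{g}\le\alpha,\ f\in L^2(\cO_R),\ \nrm{f}\le\beta\}.
\]
By the Hahn--Banach theorem, $W_jF_j$ belongs to this set.
\end{proof}

Next we compute the norm of a controlled pulse.

\begin{lem}\label{lem expansion}
For every $f\in L^2(\cO_R)$ and $j\in\{1,2\}$,
\[
\nrm{W_j(f_0+f)}^2=\nrm{w_0}^2-\frac12\int_0^R(\Theta_j(r),\psi)\,dr+\nrm{W_j(F_j-f)}^2+\mathcal E_j,
\]
where $|\mathcal E_j|\le C\ve^{1/2}(N^4+\nrm{f})$.
\end{lem}

\begin{proof}
By \eqref{pulse}, $W_j(f_0+f)=w_0-W_j(F_j-f)$. When we expand the square, the cross term is $-2$ times
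\[
(w_0,W_j(F_j-f))=\int_0^{t_1}\big(y(t),F_j(t)-f(t)\big)\,dt,\qquad y(t)=S_j(t)w_0 .
\]
By finite speed of propagation, $y=0$ where $t+|x|<R-\ve$. The sources $F_j$ and $f$ vanish where $t+|x|>R$. So only $\Sigma_1=\Sigma\cap\{t\le t_1\}$ contributes. If a function $u$ vanishes at $t=0$ and for $t+|x|<R-\ve$, then Poincar\'e's inequality in $t$ gives
\begin{equation}\label{poincare}
\nrm{u}_{L^2(\Sigma_1)}\le\ve\nrm{\p_tu}_{L^2(\Sigma_1)} .
\end{equation}
With \eqref{energy} we get $\nrm{y}_{L^2(\Sigma_1)}\le C\ve\nrm{w_0}\le C\ve^{1/2}$. Hence the contribution of $f$ is at most $C\ve^{1/2}\nrm f$.

To treat $F_j$, define $y_0$ for $0\le t\le t_1$ by
\[
y_0^\flat(t,r,\theta)=\frac12\psi(\theta)\int_{R-r-t}^{R-r+t}\phi_\ve(s)\,ds .
\]
This function is supported in $R-\ve-t\le r\le R+t$, and so in $r\ge r_0/2$. It has the same Cauchy data as $y$, and $(\p_t^2-\p_r^2)y_0^\flat=0$. Therefore $\nrm{(\p_t^2+\cH_j)y_0(t)}\le CN^2$. Duhamel's formula and \eqref{energy} give $\nrm{\p_t(y-y_0)(t)}\le CN^2$. By \eqref{poincare}, replacing $y$ by $y_0$ in $\int(y,F_j)\,dt$ produces an error of at most $CN^2\ve\nrm{F_j}\le CN^4\ve^{1/2}$. Finally,
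\[
\int_0^{t_1}(y_0,F_j)\,dt=\int_0^R(\Theta_j(r),\psi)\,\Big[\frac12\int_0^\infty\phi_\ve(R-t-r)\int_{R-r-t}^{R-r+t}\phi_\ve(s)\,ds\,dt\Big]dr .
\]
The bracket always lies in $[0,1/2]$. For $r\le R-\ve$ it equals
\[
\frac12\int_0^\ve\phi_\ve(a)\int_a^\ve\phi_\ve(s)\,ds\,da=\frac14 .
\]
So the integral is $\frac14\int_0^R(\Theta_j,\psi)\,dr+O(N^2\ve)$, and the lemma follows.
\end{proof}

The three lemmas combine into the main estimate of this section.

\begin{prop}\label{prop rays}
Let $R$ satisfy \eqref{range}. Then for all $\psi\in\cP_N$,
\[
\Big|\int_0^R\!\!\int_\Sp\chi(r)\,(q_1-q_2)(r\theta)\,\psi(\theta)^2\,d\theta\,dr\Big|
\le\big(CN^{-2m-1}+e^{CN}\delta\big)\nrm{\psi}^2 .
\]
\end{prop}

\begin{proof}
We may assume that $\nrm\psi=1$. Call the integral $\Phi$. It equals $\int_0^R(\Theta_1-\Theta_2,\psi)\,dr$. We apply Lemma~\ref{lem expansion} to both potentials with the same control $f=f_1$ from Lemma~\ref{lem control}, and subtract:
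\begin{align*}
\tfrac12\Phi+\nrm{W_2(F_2-f_1)}^2&=\nrm{W_2(f_0+f_1)}^2-\nrm{W_1(f_0+f_1)}^2\\
&\quad+\nrm{W_1(F_1-f_1)}^2+\mathcal E_1-\mathcal E_2 .
\end{align*}
We have no bound for the second term on the left, but it is nonnegative and can be dropped. Lemmas~\ref{lem blago} and~\ref{lem control} then give
\[
\Phi\le e^{C_1N}\ve^{-3}\delta+CN^{-2m-1}+e^{C_1N}\ve^{1/2}
\]
for some constant $C_1\geq1$. The choice $\ve=e^{-4C_1N}$ proves the required upper bound for $\Phi$. Exchanging the two potentials gives the same bound for $-\Phi$.
\end{proof}

\subsection{End of the proofs}

An elementary lemma lets us pass from the weights $\psi^2$ to point values.

\begin{lem}\label{lem toeplitz}
There is $c_n>0$, depending only on $n$, with the following property. If $1\le d\le c_nN$ and $g\in\cP_d$, then there is $\psi\in\cP_N$ with $\nrm\psi\le1$ and
\[
\Big|\int_\Sp g\psi^2\,d\theta\Big|\ge\tfrac12\nrm{g}_{L^\infty}.
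\]
\end{lem}

\begin{proof}
We may assume that $\nrm{g}_{L^\infty}=g(\theta_0)=1$. On each great circle $g$ is a trigonometric polynomial of degree at most $d$, so $|\nabla g|\le d$ by Bernstein's inequality. Hence $g\ge3/4$ on the cap of radius $1/(4d)$ around $\theta_0$. Take a smooth function $h$ supported in this cap with $\nrm h=1$ and $\nrm{\nabla h}\le C_nd$, and let $\psi=\Pi_Nh$. Then $\nrm{h-\psi}\le C_nd/N\le1/8$ if $c_n$ is small. Therefore
\[
\int g\psi^2\ge\int gh^2-\nrm{h-\psi}\,\nrm{h+\psi}\ge\frac34-\frac14 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm ball}]
Let $r_0=\min(\rho,T)/4$ and $|x-y|\le\rho+T/2$. As $y'$ runs over the closed ball $\overline{B}(y,\rho-r_0)$, the distance $|x-y'|$ takes a value that is at most $R_0$ and a value that is at least $3r_0$. Since $3r_0\le R_0$, we can choose $y'$ with $|x-y'|\in[3r_0,R_0]$. We have $B(y',r_0)\subset\omega$, and we take $y'$ as the origin. It is thus enough to bound $p=q_1-q_2$ on a sphere of radius $a\in[3r_0,R_0]$.

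Choose $\kappa\in C_0^\infty(1,2)$ with $\int\kappa=1$ and $\int s^i\kappa(s)\,ds=0$ for $1\le i\le\lceil m\rceil$. By Taylor's formula,
\begin{equation}\label{taylor}
\Big|p(a\theta)-\int\kappa(s)\,p\big((a-s/N)\theta\big)\,ds\Big|\le CN^{-m}.
\end{equation}
Let $\psi\in\cP_N$ with $\nrm\psi\le1$, and denote by $\Phi(R)$ the integral in Proposition~\ref{prop rays}. For $s\in(1,2)$ the radius $R=a-s/N$ satisfies \eqref{range}, and $\Phi'(R)=\int_\Sp p(R\theta)\psi^2d\theta$. Since
\[
\int\kappa(s)\,\Phi'(a-s/N)\,ds=N\int\kappa'(s)\,\Phi(a-s/N)\,ds,
\]
Proposition~\ref{prop rays} and \eqref{taylor} imply
\[
\Big|\int_\Sp p(a\theta)\psi(\theta)^2d\theta\Big|\le CN^{-2m}+CN^{-m}+e^{CN}\delta .
\]
By \eqref{jackson} with $d=\lfloor c_nN\rfloor$, there is $g\in\cP_d$ such that $|p(a\theta)-g(\theta)|\le CN^{-m}$ on $\Sp$. Taking for $\psi$ the function of Lemma~\ref{lem toeplitz}, we conclude that
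\begin{equation}\label{final}
\sup_{\theta\in\Sp}|p(a\theta)|\le CN^{-m}+e^{C_2N}\delta
\end{equation}
for a constant $C_2$ and all large $N$. If $\delta$ is small, choose $N=\lfloor|\log\delta|/(2C_2)\rfloor$. The last term is then at most $\delta^{1/2}$, and the theorem follows. For the remaining values of $\delta$ it follows from $|p|\le2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Since $T>2\mathcal L(K,\omega)$, for each $x\in K$ there is $y\in\omega$ with $0<|x-y|<T/2$. Hence $K$ is covered by finitely many open shells
\[
\{x:\ 2r_0<|x-y|<T/2\}\qquad\text{with } B(y,r_0)\subset\omega .
\]
Part (i) follows from Theorem~\ref{thm ball}.

For (ii), a partition of unity and a density argument reduce the claim to smooth $\varphi$ with compact support in one shell, say with $y=0$. Let $p=q_1-q_2$ and $h(r,\theta)=r^{n-1}\varphi(r\theta)$, so that $\int p\varphi\,dx=\iint\chi ph\,d\theta\,dr$. We have $\nrm{h-\Pi_Nh}\le CN^{-1}\nrm{\varphi}_{H^1}$, so it remains to consider $\Pi_Nh$. Polarize Proposition~\ref{prop rays} with $m=0$ and take one of the two functions to be constant. This gives
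\[
\Big|\int_0^R\!\!\int_\Sp\chi\,p\,\psi\,d\theta\,dr\Big|\le\big(CN^{-1}+e^{CN}\delta\big)\nrm\psi,\qquad \psi\in\cP_N,\quad 2r_0\le R\le T/2 .
\]
Write $\Pi_Nh(r)=-\int_r^{T/2}\Pi_N\p_rh(R)\,dR$, exchange the order of integration and use this bound with $\psi=\Pi_N\p_rh(R)$. We obtain
\[
\Big|\int p\varphi\,dx\Big|\le\big(CN^{-1}+e^{CN}\delta\big)\nrm{\varphi}_{H^1},
\]
and we choose $N$ as after \eqref{final}.
\end{proof}

\section{Optimality of the exponent}\label{sec sharp}

We use rapidly oscillating potentials, as Mandache did for the Calder\'on problem \cite{Man01}. There are two differences from his setting. The potentials must be real, and waves of all frequencies must be considered. We compare a potential $q$ with $-q$, so that only the odd orders of scattering matter. At low frequency these involve an evanescent wave. At high frequency the potential is too smooth in the direction of $\omega$ to send a wave back.

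In this section functions may be complex, and constants depend on $n,m,M,T,K,\omega$.

\subsection{Construction of the potentials}

Write $x=(x_1,x')$. By the hypothesis of Theorem~\ref{thm sharp}, after a rigid motion we may assume that
\[
\omega\subset\{x_1<0\},\qquad K\supset[d,d+5h]\times K',
\]
where $d>0$, $0<h\le1$ and $K'$ is a cube in $\R^{n-1}$. Fix $b_0\in C_0^\infty((d,d+5h);[0,1])$ equal to $1$ on $[d+h,d+4h]$. For large $N$, we use the standard construction of cutoffs by repeated averaging \cite[Section 1.3]{Hor83} and set
\[
b=b_0*\frac{\mathbf 1_{[0,a_1]}}{a_1}*\dots*\frac{\mathbf 1_{[0,a_N]}}{a_N},\qquad a_j=\frac{h}{j\log N}.
\]
Since $\sum_ja_j\le2h$, the function $b$ is supported in $[d,d+7h]$ and equals $1$ on $[d+3h,d+4h]$. Also $0\le b\le1$, and each derivative of $b$ is bounded uniformly in $N$.

Let $\hat b(\xi)=\int e^{-is\xi}b(s)\,ds$ and $\beta=h/(2e\log N)$. We claim that
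\begin{equation}\label{bhat}
|\hat b(\xi-i\vartheta)|\le C(1+|\xi|)^{-2}e^{-\beta\min(|\xi|,N)},\qquad \xi\in\R,\quad\vartheta\ge0 .
\end{equation}
Indeed, $b_0$ is supported in $(0,\infty)$, so $|\hat b_0(\xi-i\vartheta)|\le C(1+|\xi|)^{-2}$. The transform of the $j$-th averaging factor is bounded by $\min(1,2/(a_j|\xi|))$, which is at most $1/e$ when $j\le\beta|\xi|$. There are at least $\beta\min(|\xi|,N)-1$ such indices $j\le N$.

We define
\[
q_1=-q_2=b(x_1)^2\sigma(x_2),\qquad \sigma(x_2)=c_0N^{-m}\cos(Nx_2),
\]
where the constant $c_0\in(0,1]$ is so small that $q_j\in\cQ(m,M)$ for all $N$. For large $N$,
\begin{equation}\label{lower}
\nrm{q_1-q_2}_{L^1(K)}\ge cN^{-m}.
\end{equation}

\subsection{Smallness of the difference of the data}

\begin{prop}\label{prop small}
For large $N$, the potentials above satisfy $\nrm{\Lambda_1-\Lambda_2}\le Ce^{-cN/\log N}$.
\end{prop}

\begin{proof}
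Set
\[
B=\max\Big(1,\frac{T+1}d\Big),\qquad N'=\frac N{8B},\qquad \tau=\frac{\beta N'}{T+1}.
\]
Then $\tau$ is a constant multiple of $N/\log N$, and $B\tau\le N/8$. For $\zeta=\tau+ik$ with $k\in\R$, let
\[
\cR_j=(-\Delta+q_j+\zeta^2)^{-1},\qquad \cR_0=(-\Delta+\zeta^2)^{-1}.
\]
Let $\mathbf 1_-$ be the indicator function of $\{x_1<0\}$. Extending sources by zero, taking the Laplace transform in time and using Plancherel's theorem, we get
\[
\nrm{\Lambda_1-\Lambda_2}\le e^{\tau T}\sup_{k\in\R}\nrm{\mathbf 1_-(\cR_2-\cR_1)\mathbf 1_-} .
\]
It is therefore enough to show that the supremum is at most $Ce^{-(T+1)\tau}$. The potentials are real, so by complex conjugation we may assume that $k\ge0$.

We have $\nrm{\cR_0}\le\tau^{-2}$, because $\big||\xi|^2+\zeta^2\big|=\big|\zeta+i|\xi|\big|\,\big|\zeta-i|\xi|\big|\geq\tau^2$. Expand $\cR_1$ and $\cR_2$ in Neumann series. The terms of even order cancel, and
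\[
\mathbf 1_-(\cR_2-\cR_1)\mathbf 1_-=2\,\cT_{\bar\zeta}^*\,Q\,\cT_\zeta,\qquad
Q=\sum_{l\ge0}\sigma\,(b\cR_0b\,\sigma)^{2l},\qquad \cT_\zeta=b\cR_0\mathbf 1_- .
\]
For large $N$ we have $\nrm Q\le2$.

Take the Fourier transform in $x'$, with dual variable $\xi'$. Then $\cR_0$ has the kernel $(2\gamma)^{-1}e^{-\gamma|x_1-y_1|}$, where $\gamma=(|\xi'|^2+\zeta^2)^{1/2}$ has positive real part. From $2(\re\gamma)^2=|\gamma^2|+\re\gamma^2$ and $\im\gamma^2=2\tau k$ we get
\[
\re\gamma\ge\tau,\qquad \re\gamma\,\im\gamma=\tau k .
\]
For each $\xi'$, the operator $\cT_\zeta$ acts on $g\in L^2(\R_{x_1})$ by
\begin{equation}\label{rank one}
g\mapsto\alpha\,b(x_1)e^{-\gamma x_1},\qquad
\alpha=\frac1{2\gamma}\int_{-\infty}^0e^{\gamma y_1}g(y_1)\,dy_1,\qquad |\alpha|\le\nrm g .
\end{equation}
The same holds for $\cT_{\bar\zeta}$ with $\bar\gamma$ in place of $\gamma$. Let $E$ be the Fourier projection onto the set of $\xi'$ where $\re\gamma\le B\tau$. Since $b$ is supported in $x_1\ge d$, the operators $\cT_\zeta(1-E)$ and $\cT_{\bar\zeta}(1-E)$ have norm at most $Ce^{-Bd\tau}\le Ce^{-(T+1)\tau}$. As $\cT_\zeta$ and $\cT_{\bar\zeta}$ are uniformly bounded, it remains to prove that
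\begin{equation}\label{goal}
\nrm{E\,\cT_{\bar\zeta}^*\,Q\,\cT_\zeta E}\le Ce^{-(T+1)\tau}.
\end{equation}

\emph{Low frequencies: $k\le N/8$.} If $|\xi'|\ge N/2$, then $(\re\gamma)^2\ge\re\gamma^2\ge N^2/4-N^2/64$, and so $\re\gamma>B\tau$. Hence functions in the range of $E$ have frequencies $|\xi'|<N/2$. Each term of $Q$ contains an odd number of factors $\sigma$, and so it shifts the frequency dual to $x_2$ by odd multiples of $N$. All the other factors leave $\xi'$ unchanged. The operator in \eqref{goal} is therefore zero.

\emph{High frequencies: $k>N/8$.} On the range of $E$ we now have $\im\gamma\ge k/B\ge N'$. Let $\Omega$ be the Fourier multiplier in $x_1$ with symbol $e^{\varpi(\xi_1)}$, where
\[
\varpi(\xi_1)=\beta\min\big(\max(\xi_1,0),N'\big).
\]
We have $|\varpi(\xi_1)-\varpi(\eta_1)|\le\beta\min(|\xi_1-\eta_1|,N)$. So \eqref{bhat} and Young's inequality give $\nrm{\Omega b\Omega^{-1}}\le C$. Since $\Omega$ commutes with $\cR_0$ and $\sigma$, it follows that $\nrm{\Omega Q\Omega^{-1}}\le2$ for large $N$. The Fourier transform of $be^{-\gamma x_1}$ is $\hat b(\xi_1+\im\gamma-i\re\gamma)$. Using \eqref{bhat} once more, we find
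\[
\nrm{\Omega(be^{-\gamma x_1})}\le Ce^{\varpi(-\im\gamma)}=C,\qquad
\nrm{\Omega^{-1}(be^{-\bar\gamma x_1})}\le Ce^{-\varpi(\im\gamma)}=Ce^{-\beta N'} .
\]
By \eqref{rank one}, this means that $\nrm{\Omega\cT_\zeta E}\le C$ and $\nrm{\Omega^{-1}\cT_{\bar\zeta}E}\le Ce^{-\beta N'}$. Now
\[
E\,\cT_{\bar\zeta}^*\,Q\,\cT_\zeta E=(\Omega^{-1}\cT_{\bar\zeta}E)^*\,(\Omega Q\Omega^{-1})\,(\Omega\cT_\zeta E)
\]
and $\beta N'=(T+1)\tau$, so \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sharp}]
Take $N=\lceil C_3|\log\delta|\log|\log\delta|\rceil$. For small $\delta$ we have $\log N\le2\log|\log\delta|$. If the constant $C_3$ is large enough, Proposition~\ref{prop small} gives $\nrm{\Lambda_1-\Lambda_2}\le\delta$. The lower bound is \eqref{lower}.
\end{proof}

\begin{remark}\label{rem zero}
The construction and Proposition~\ref{prop small} are also valid for $m=0$. Let $\varphi=\varphi_0(x)\cos(Nx_2)$, where $\varphi_0\ge0$ is a fixed nonzero smooth function supported in $[d+3h,d+4h]\times K'$. Then $\int(q_1-q_2)\varphi\,dx\ge c$ and $\nrm{\varphi}_{H^1}\le CN$. Hence, under the geometric hypothesis of Theorem~\ref{thm sharp}, the exponent $1$ in Theorem~\ref{thm main}(ii) cannot be increased.
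\end{remark}

\end{document}
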